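\documentclass{amsart}

\usepackage{amssymb,mathrsfs}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\clie}{\mathfrak{c}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\hh}{\mathbf{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Sub-principal homomorphisms and the Bruhat decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

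\begin{document}

\begin{abstract}
  Let $u$ be an element of order $p$ in a reductive group $G$ over an
  algebraically closed field of good characteristic $p$. By work of
  Testerman, of Lawther and Testerman, and of McNinch, $u$ lies in the
  image of a sub-principal homomorphism $\SL_2 \to G$. We give a short
  proof which uses neither the Bala--Carter theorem, nor
  $\mathfrak{sl}_2$-triples, nor a lift to characteristic $0$.

  We choose a cocharacter of least norm contracting $u$. Its
  minimality forces a suitable conjugate of $u$ into the open Bruhat
  cell, and the homomorphism can be written down from the Bruhat
  factors of that conjugate. The same formula works over a local ring,
  and so it also proves McNinch's integral form of the result.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic
$p>0$, and $G$ is a connected reductive group over $k$ with Lie algebra
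$\glie$. In $\SL_2$ and its Lie algebra we write
\[
  \xx(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
  \hh(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
  e=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]

A nilpotent $X\in\glie$ is \emph{distinguished} if every torus of $G$
centralizing it is central. A cocharacter $\lambda$ is
\emph{associated} to a nilpotent $X$ if $\Ad(\lambda(t))X=t^2X$ and
there is a Levi subgroup $M$ such that $X$ is distinguished in
$\Lie(M)$ and $\lambda(\G_m)\subset(M,M)$. A \emph{Springer
homeomorphism} is a $G$-equivariant homeomorphism from the nilpotent
variety onto the unipotent variety. Our purpose is to give a simple
proof of the following result.

\begin{theorem}[Testerman \cite{Tes}; Lawther and Testerman \cite{LT}]
  \label{thm:subprincipal}
  Let $p$ be good for $G$, and let $u\in G$ have order $p$. There is a
  homomorphism $\phi:\SL_2\to G$ such that
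  \begin{enumerate}
  \item $\phi(\xx(1))=u$;
  \item $X=d\phi(e)$ is non-zero, and $\phi\circ\hh$ is associated to
    $X$;
  \item $\e(X)$ is conjugate to $u$ for every Springer homeomorphism
    $\e$.
  \end{enumerate}
\end{theorem}

The formulation follows McNinch \cite{M03}, who calls such a $\phi$
\emph{sub-principal}. The original proofs went type by type. McNinch
found a uniform proof, deducing the theorem from an integral statement
which we shall prove as well.

To state it, let $G$ be semisimple, fix a maximal torus $T$ and simple
roots, and let $\tau\in X_*(T)$ take only the values $0$ and $2$ on the
simple roots. Let $P$ be the parabolic subgroup defined by $\tau$ and
$U$ its unipotent radical. One says that $P$ is \emph{distinguished} if
the weight spaces of $\tau$ on $\glie$ for the weights $0$ and $2$ have
the same dimension. The elements of the dense $P$-orbit in $\Lie(U)$
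are the \emph{Richardson elements}.

\begin{theorem}[{McNinch \cite[\S3.3]{M03}}]
  \label{thm:integral}
  Let $p$ be good for the semisimple group $G\ne1$, and let $P$ be
  distinguished. Let $\A$ be a local ring whose residue field is
  embedded in $k$, and let $G_{/\A}$ be the split form of $G$ over
  $\A$. Suppose that $X\in\Lie(G_{/\A})$ has weight $2$ for $\tau$, and
  that its image $X_k\in\glie$ is a Richardson element with
  $X_k^{[p]}=0$.
  \begin{enumerate}
  \item There is a homomorphism $\phi:\SL_{2/\A}\to G_{/\A}$ with
    $d\phi(e)=X$ and $\phi\circ\hh=\tau$.
  \item The element $\phi_{/k}(\xx(1))$ lies in the dense $P$-orbit on
    $U$, and $\tau$ is associated to $X_k$.
  \item If $\A$ is a domain whose fraction field $F$ has characteristic
    $0$, there is a unique $\mathfrak{sl}_2$-triple $(X,Y,d\tau(1))$
    over $\A$, and $\phi_{/F}$ is the homomorphism determined by this
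    triple.
  \end{enumerate}
\end{theorem}

In \cite{M03}, $G$ is simply connected and $\A$ is a valuation ring in
a number field. The proof of Theorem \ref{thm:subprincipal} given there
uses Springer's map and the Bala--Carter--Pommerening theorem to pass
to a Richardson element of a distinguished parabolic subgroup. A theorem
of Spaltenstein then yields an $\mathfrak{sl}_2$-triple over $\A$. The
triple is integrated in characteristic $0$, and the result is shown to
be defined over $\A$ by means of the order formula \cite{M02}, the
exponential map of \cite{Sei}, and an argument of Serre \cite{Ser}.
Premet \cite{Pre} and Tsujii \cite{Tsu} have since simplified the proof
of the Bala--Carter--Pommerening theorem. As far as we know, the
construction of $\phi$ itself has not been simplified: \cite{M05} and
\cite{BBMR}, for instance, refer to \cite{M03} for it.

None of those steps is needed here. Besides the structure theory of
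reductive groups, our proof of Theorem \ref{thm:subprincipal} quotes
only two elementary properties of good primes, stated in
\S\ref{sub:good}. (Both are verified from the list of root systems, and
this is our only use of that list.) For Theorem \ref{thm:integral} we
also quote Richardson's dense orbit theorem.

The argument runs as follows. Let $\omega$ be a rational cocharacter of
least norm for which $u-1$ has all its weights $\ge1$, and let $X$ be
the component of weight $1$. Since $u^p=1$, one can exponentiate $X$ to
a one-parameter subgroup $x(t)$. Write $x(1)=vnv'$ according to the
Bruhat decomposition for the parabolic subgroup defined by $-\omega$.
One differentiation shows that $-n\cdot\omega$ contracts $X$ at least
as fast as $\omega$ does, and minimality then gives
$n\cdot\omega=-\omega$. Once this is known, $v$, $n$ and $v'$ provide a
formula for $\phi$ on each of two open sets covering $\SL_2$.

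The preparatory lemmas are known in substance, and we include their
short proofs. Lemmas \ref{lem:exist} and \ref{lem:minimal} are
instances of the instability theory of Kempf \cite{Kem}, Rousseau and
Hesselink, and of the theorem of Kirwan and Ness on leading terms. That
theory is applied to nilpotent elements in \cite{Pre,Tsu} and to
unipotent elements in \cite{CP}. Lemma \ref{lem:dense} combines
Richardson's separability argument \cite{Ric} with the idea behind the
order formula; compare \cite{M02} and \cite[Prop.~30]{M05}. Lemma
\ref{lem:exp} is a small piece of the exponential map of Serre and
Seitz \cite[\S5]{Sei}. What we believe to be new is Lemma
\ref{lem:cell}, and its use in \S\ref{sub:main} to construct $\phi$. We
do not revisit the rationality results of \cite[\S5]{M03}.

\section{Generalities on reductive groups}

\subsection{Rational cocharacters}
\label{sub:cochar}

Fix a closed embedding $G\subset\GL(V)$. A \emph{rational cocharacter}
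of $G$ is an element $\omega$ of $X_*(S)\otimes\Q$ for some torus
$S\subset G$. We write $g\cdot\omega$ for its conjugate by $g\in G$,
and $|\omega|^2$ for the sum of the squares of its weights on $V$,
counted with multiplicity. Then $|g\cdot\omega|=|\omega|$, and
$|\omega|^2$ is a positive definite rational quadratic form on each
$X_*(S)\otimes\Q$.

A rational cocharacter $\omega$ grades $\End(V)$ and $\glie$ by $\Q$.
Let $\glie(\omega;i)$ be the component of degree $i$, and
$\glie(\omega;\ge i)$ the sum of those of degree at least $i$. When
$\omega$ is understood we write $\glie_i$ and $\glie_{\ge i}$, and
likewise for $\End(V)$. Let $L$ be the centralizer of $\omega$, and let
$P=LU$ and $P^-=LU^-$ be the parabolic subgroups defined by $\omega$
and $-\omega$, so that $\Lie(P)=\glie_{\ge0}$.

Choose a maximal torus $T$ of $L$, with root system $R$ in $G$. Writing
the elements of $U$ as products of root elements in a fixed order gives
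coordinates $c_\alpha$ on $U$, indexed by the roots with
$\langle\alpha,\omega\rangle>0$. Let $E_\alpha\in\glie$ be the
corresponding root vectors. Let $U_{\ge1}$ be the product of the root
groups with $\langle\alpha,\omega\rangle\ge1$; it is normal in $P$. The
\emph{leading term} of $a\in U_{\ge1}$ is
\[
  \sum_{\langle\alpha,\omega\rangle=1}c_\alpha(a)E_\alpha\in\glie_1 ,
\]
and the leading term of $a\in\glie_{\ge1}$ is its component in
$\glie_1$. For $1\ne a\in U$, the lowest non-zero component of
$a-1\in\End(V)$ is the lowest non-zero component of
$\sum_\alpha c_\alpha(a)E_\alpha$. Hence
\[
  U_{\ge1}=\{a\in G\mid a-1\in\End(V)_{\ge1}\},
\]
and the leading term of $a\in U_{\ge1}$ is the degree $1$ component of
$a-1$.

We use the Bruhat decomposition in the form
\begin{equation}
  \label{eq:bruhat}
  G=U\cdot LN_G(T)L\cdot U=U^-\cdot LN_G(T)L\cdot U^-.
\end{equation}
If $n\in LN_G(T)L$, then $n\cdot\omega$ takes values in $L$, and so
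\emph{$n\cdot\omega$ commutes with $\omega$}.

\subsection{Minimal pairs}

In this subsection $p$ is arbitrary. Call $(\omega,X)$ a \emph{minimal
pair} if $0\ne X\in\glie(\omega;1)$ and if, for each rational
cocharacter $\nu$ commuting with $\omega$,
\begin{equation}
  \label{eq:minimal}
  X\in\glie(\nu;\ge1)\ \text{ and }\ |\nu|\le|\omega|
  \quad\Longrightarrow\quad \nu=\omega .
\end{equation}
This property is preserved by conjugation and by rescaling $X$.

\begin{lem}
  \label{lem:exist}
  Let $a$ be a unipotent element $\ne1$ of $G$, or a nilpotent element
  $\ne0$ of $\glie$. There is a minimal pair $(\omega,X)$ such that $a$
  lies in $U_{\ge1}$, respectively $\glie_{\ge1}$, and has leading term
  $X$.
\end{lem}

\begin{proof}
  Put $A=a-1$, respectively $A=a$, and consider the $\omega$ with
  $A\in\End(V)(\omega;\ge1)$. There are some, because $a$ lies in the
  unipotent radical of a Borel subgroup or in its Lie algebra. There is
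  one of least norm. Indeed, conjugate them all into one maximal torus
  $T$. For each conjugate of $A$, the condition reads
  $\langle\chi,\omega\rangle\ge1$ for all $\chi$ in a certain set of
  weights of $T$ on $\End(V)$. So only finitely many rational polyhedra
  in $X_*(T)\otimes\R$ occur, and the point nearest the origin in such
  a polyhedron is rational.

  Take $\omega$ of least norm, and let $X$ be the leading term of $a$.
  Let $\nu$ satisfy the hypotheses of \eqref{eq:minimal}, and put
  $\omega'=(1-\delta)\omega+\delta\nu$ for a small rational $\delta>0$.
  All weights of $\omega'$ occurring in $X$ are $\ge1$. So are those
  occurring in $A-X$, since the weights of $\omega$ there are $>1$.
  Thus $|\omega'|\ge|\omega|$, and strict convexity gives $\nu=\omega$.
  Finally $X\ne0$, for otherwise we could take $\nu=0$ and obtain
  $A=0$.
\end{proof}

\begin{lem}
  \label{lem:minimal}
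  Let $(\omega,X)$ be a minimal pair.
  \begin{enumerate}
  \item $C_G(X)\subset P$.
  \item If $2\omega$ is a cocharacter, then it is associated to $X$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Write $g\in C_G(X)$ as $vnv'$, with $v,v'\in U$ and
  $n\in LN_G(T)L$. Then
  \[
    \Ad(v^{-1})X=\Ad(nv')X\in\glie(n\cdot\omega;\ge1).
  \]
  The space on the right is graded by $\omega$. So it contains the
  degree $1$ component of $\Ad(v^{-1})X$, which is $X$. By
  \eqref{eq:minimal}, $n\cdot\omega=\omega$. Hence $n\in L$ and
  $g\in P$.

  (2) The stabilizer $N$ of the line $kX$ contains the image of
  $\omega$, and $C_G(X)$ is normal in $N$. Intersecting $C_G(X)$ with a
  maximal torus of $N$ containing that image, we find a maximal torus
  $S$ of $C_G(X)$ which commutes with $\omega$. Then $M=C_G(S)$ is a
  Levi subgroup, and $X$ is distinguished in $\Lie(M)$. Write
  $\omega=\omega_1+\omega_2$, with $\omega_1$ in $(M,M)$ and $\omega_2$
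  central in $M$. Since $(M,M)$ has determinant $1$ on each weight
  space of $\omega_2$ in $V$, we have
  $|\omega|^2=|\omega_1|^2+|\omega_2|^2$. As $X\in\glie(\omega_1;1)$,
  \eqref{eq:minimal} gives $\omega=\omega_1$.
\end{proof}

\subsection{Good primes}
\label{sub:good}

Every prime is good for $G$, with these exceptions: $2$ if $R$ has a
component not of type $A$; $3$ if it has an exceptional component; and
$5$ if it has a component $E_8$. We need two properties of a good prime
$p$.
\begin{itemize}
\item[(G1)] For each closed subsystem $R'\subset R$, the group
  $\Z R/\Z R'$ has no $p$-torsion \cite[I.4.1--4.3]{SS}.
\item[(G2)] Some reductive group with the same adjoint group as $G$ has
  a faithful representation whose trace form is non-degenerate on its
  Lie algebra \cite[I.5.3]{SS}. (Take a product of groups $\GL_n$,
  $\operatorname{SO}_n$, $\operatorname{Sp}_{2n}$ acting on their
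  natural modules and of adjoint exceptional groups acting on their Lie
  algebras.)
\end{itemize}

\begin{lem}
  \label{lem:dense}
  Let $p$ be good, let $\omega$ be a rational cocharacter, and let
  $X\in\glie_1$ satisfy $C_G(X)\subset P$. Let $a\in U_{\ge1}$,
  respectively $a\in\glie_{\ge1}$, have leading term $X$.
  \begin{enumerate}
  \item The $P$-orbit of $a$ is dense in $U_{\ge1}$, respectively
    $\glie_{\ge1}$.
  \item If $a^p=1$, respectively $a^{[p]}=0$, then
    $\langle\alpha,\omega\rangle\le p-1$ for all $\alpha\in R$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Passing to the adjoint group does not change $U_{\ge1}$,
  $\glie_{\ge1}$ or the leading terms, and $P$ is the preimage of its
  counterpart. So is $C_G(X)$: the tangent map is injective on
  nilpotent elements, as its kernel is central and consists of
  semisimple elements. Thus the lemma depends only on the adjoint
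  group, and by (G2) we may assume that
  $\End(V)=\glie\oplus\glie^\perp$ for the trace form.

  The centralizer of $X$ in $\GL(V)$ is open in its centralizer in
  $\End(V)$, so the $\GL(V)$-orbit of $X$ has tangent space
  $[\End(V),X]$ at $X$. The tangent space to the $G$-orbit therefore
  lies in $\glie\cap[\End(V),X]=[\glie,X]$. Counting dimensions, we get
  $\clie_\glie(X)=\Lie C_G(X)\subset\glie_{\ge0}$. So $\ad X$ is
  injective on $\glie_{-i-1}$ for $i>-1$, and by duality
  \[
    [X,\glie_i]=\glie_{i+1}\qquad\text{for all } i>-1 .
  \]
  Let $D=\Ad(a)-1$, respectively $D=\ad(a)$. Then $D$ maps
  $\glie_{\ge i}$ into $\glie_{\ge i+1}$, and the associated graded map
  is $\ad X$. Hence $D(\glie_{\ge i})=\glie_{\ge i+1}$ for $i>-1$. For
  $i=0$ this says that the orbit map of $a$ has surjective
  differential, which proves (1). In (2) we have $D^p=0$, so
  $\glie_{\ge i+p}=0$ for all $i>-1$.
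\end{proof}

\section{The main construction}
\label{sec:main}

In this section $p$ need not be good. Let $\A$ be a local ring whose
residue field is embedded in $k$; only $\A=k$ is needed for Theorem
\ref{thm:subprincipal}. Let $G_{/\A}$ be the split form of $G$, with
split maximal torus $T$. We fix $\omega\in X_*(T)\otimes\Q$ and an
element $X\in\Lie(G_{/\A})$ of degree $1$, and we assume:
\begin{equation}
  \label{eq:hyp}
  \text{$(\omega,X_k)$ is a minimal pair, and each
  $\langle\alpha,\omega\rangle$, $\alpha\in R$, is an integer $<p$.}
\end{equation}
The groups $L$, $U$, $U^-$ and the coordinates $c_\alpha$ are defined
over $\A$, the product map $U\times L\times U^-\to G_{/\A}$ is an open
immersion, and each element $w$ of the Weyl group has a representative
$\dot w\in G(\A)$; see \cite[\S\S4.1, 5.1]{Con}.

By \eqref{eq:hyp}, $\omega$ defines a cocharacter of the adjoint group,
and hence an action $t\mapsto\theta_t$ of $\G_m$ on $G_{/\A}$. The
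automorphism $\theta_t$ fixes $L$ pointwise and acts on the root group
of $\alpha$ by $t^{\langle\alpha,\omega\rangle}$.

\subsection{A one-parameter subgroup}

\begin{lem}
  \label{lem:exp}
  There is a homomorphism $x:\G_{a/\A}\to U_{/\A}$ with $dx(1)=X$ and
  $\theta_t(x(s))=x(ts)$. Over $k$, the leading term of $x(1)$ is
  $X_k$.
\end{lem}

\begin{proof}
  The Hopf algebra $\A[U]$ is graded, and it is a polynomial ring in
  the $c_\alpha$, which have degrees $\langle\alpha,\omega\rangle<p$.
  View $X$ as a linear form on $\A[U]$. Its $d$-th convolution power
  $X^d$ vanishes outside degree $d$. Consider the linear map
  \[
    \eta_t=\sum_{d<p}\frac{t^dX^d}{d!}:\A[U]\to\A[t].
  \]
  For homogeneous $f,g$ with $\deg f+\deg g<p$, the Leibniz rule gives
  $\eta_t(fg)=\eta_t(f)\eta_t(g)$. In degrees $<p$, the binomial
  theorem gives $\eta_s*\eta_t=\eta_{s+t}$.

  Define $x(t)$ by $c_\alpha(x(t))=\eta_t(c_\alpha)$. By the first
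  identity, $f(x(t))=\eta_t(f)$ for every $f$ of degree $<p$. The
  coproduct of $c_\alpha$ involves only such $f$, so the second
  identity gives $c_\alpha(x(s)x(t))=c_\alpha(x(s+t))$. The other
  assertions follow from $c_\alpha(x(t))=t^dX^d(c_\alpha)/d!$, where
  $d=\langle\alpha,\omega\rangle$.
\end{proof}

\subsection{The open cell}

The next lemma is the heart of the proof. The decomposition in it is
modelled on the classical way of producing a reflection from a root
element.

\begin{lem}
  \label{lem:cell}
  The element $\lambda=2\omega$ lies in $X_*(T)$. There are
  $v,v'\in U^-(\A)$ and $n\in G(\A)$ such that $n\cdot\lambda=-\lambda$
  and, as morphisms $\G_{m/\A}\to G_{/\A}$,
  \begin{equation}
    \label{eq:factor}
    x(t)=\theta_t(v)\,\lambda(t)\,n\,\theta_t(v').
  \end{equation}
\end{lem}

\begin{proof}
  Suppose first that $\A=k$. By \eqref{eq:bruhat}, $x(1)=vnv'$ with
  $v,v'\in U^-$ and $n\in L\dot wL$ for some $w$. Since $\omega$ is
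  integral on the roots, $\omega-w\omega$ lies in the coroot lattice.
  So its $L$-conjugate $\mu=\omega-n\cdot\omega$ is a cocharacter of
  $L$. We have $\theta_t(n)=\mu(t)n$, as one sees by substituting
  $t=s^m$ with $m\omega\in X_*(T)$. Applying $\theta_t$ to $x(1)$ gives
  \[
    x(t)=\theta_t(v)\,\mu(t)\,n\,\theta_t(v').
  \]
  As $x(t-1)=x(t)x(1)^{-1}$, it follows that
  \[
    v^{-1}x(t-1)\,v=
    \bigl(v^{-1}\theta_t(v)\,\mu(t)\bigr)\cdot
    \bigl(n\,\theta_t(v')\,v'^{-1}n^{-1}\bigr).
  \]
  The two factors on the right are curves in $P^-$ and in $nU^-n^{-1}$,
  and both pass through the identity at $t=1$. Differentiating there,
  we find
  \[
    \Ad(v^{-1})X\in\Lie(P^-)+\glie(-n\cdot\omega;\ge1).
  \]
  Both summands are graded by $\omega$, and the first is zero in degree
  $1$. Taking components of degree $1$ gives
  $X\in\glie(-n\cdot\omega;\ge1)$. By \eqref{eq:minimal},
  $-n\cdot\omega=\omega$. Thus $\mu=2\omega$, and the lemma holds over
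  $k$.

  Now let $\A$ be arbitrary. The element $w$ just found satisfies
  $w\omega=-\omega$, so $\dot w$ normalizes $L$ and interchanges $U$
  and $U^-$. Hence $U^-\times\dot wL\times U^-\to G_{/\A}$ is an open
  immersion, and we have seen that its image contains $x(1)_k$. Since
  $\A$ is local, the $\A$-point $x(1)$ factors through this open
  subscheme. So $x(1)=vnv'$ with $v,v'\in U^-(\A)$ and
  $n\in\dot wL(\A)$, and applying $\theta_t$ gives \eqref{eq:factor} as
  before.
\end{proof}

\subsection{The homomorphism}
\label{sub:main}

\begin{theorem}
  \label{thm:main}
  Assume \eqref{eq:hyp}. There is a homomorphism
  $\phi:\SL_{2/\A}\to G_{/\A}$ with $\phi\circ\hh=2\omega$ and
  $\phi\circ\xx=x$. In particular $d\phi(e)=X$, and $\phi_{/k}(\xx(1))$
  is an element of $U$ with leading term $X_k$.
\end{theorem}

\begin{proof}
  All schemes here are over $\A$. Let $B\subset\SL_2$ be the upper
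  triangular subgroup. Conjugation by $\lambda(s)$ is $\theta_{s^2}$,
  so $\beta(\xx(t)\hh(s))=x(t)\lambda(s)$ defines a homomorphism
  $\beta:B\to G$. With $v,n,v'$ as in Lemma \ref{lem:cell}, put
  \begin{align*}
    \sigma_0(t)&=\begin{pmatrix}1&0\\-t&1\end{pmatrix}, &
    f_0(t)&=\theta_{1/t}(v)^{-1},\\
    \sigma_1(t)&=\begin{pmatrix}t&1\\-1&0\end{pmatrix}, &
    f_1(t)&=n\,\theta_{1/t}(v').
  \end{align*}
  Since $v,v'\in U^-$, both $f_i$ extend to morphisms $\Aff^1\to G$,
  and $f_0(0)=1$. For invertible $t$ we have
  \begin{equation}
    \label{eq:glue}
    \sigma_1(t)=\sigma_0(1/t)\,\xx(t)\hh(t),\qquad
    f_1(t)=f_0(1/t)\,x(t)\lambda(t).
  \end{equation}
  The first identity is a matrix computation. For the second,
  \eqref{eq:factor} shows that the right side equals
  $\lambda(t)n\theta_t(v')\lambda(t)
  =n\lambda(t)^{-1}\theta_t(v')\lambda(t)=n\theta_{1/t}(v')$.

  The maps $(t,b)\mapsto\sigma_i(t)b$ identify $\Aff^1\times B$ with
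  the open subschemes of $\SL_2$ on which the upper left, respectively
  lower left, entry is invertible. These cover $\SL_2$, and by
  \eqref{eq:glue} the formulas
  \[
    \phi(\sigma_i(t)\,b)=f_i(t)\,\beta(b)\qquad(i=0,1)
  \]
  agree on the overlap. So they define a morphism $\phi:\SL_2\to G$,
  which satisfies $\phi(1)=1$ and $\phi(gb)=\phi(g)\beta(b)$ for
  $b\in B$.

  The morphism $(g,h)\mapsto\phi(gh)\phi(h)^{-1}$ is unchanged when $h$
  is replaced by $hb$. It therefore descends to
  $\SL_2\times\SL_2/B=\SL_2\times\PP^1$. Since $G$ is affine, it is
  independent of the second variable. Setting $h=1$ shows that its
  value is $\phi(g)$. Thus $\phi$ is a homomorphism extending $\beta$.
\end{proof}

\begin{rem}
  In geometric terms, \eqref{eq:glue} trivializes the homogeneous
  $G$-bundle $\SL_2\times^BG$ on $\PP^1$. The last paragraph of the
  proof is the familiar observation that an $\SL_2$-equivariant
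  structure on the trivial bundle is the same as a homomorphism
  $\SL_2\to G$.
\end{rem}

\section{Deducing Theorems \ref{thm:subprincipal} and
  \ref{thm:integral} from Theorem \ref{thm:main}}

From now on $p$ is good. By Lemma \ref{lem:minimal}(1), Lemma
\ref{lem:dense} applies to every minimal pair. Note also that a dense
orbit is open, so that an irreducible variety contains at most one.

\begin{proof}[Proof of Theorem \ref{thm:subprincipal}]
  By Lemma \ref{lem:exist} there is a minimal pair $(\omega,X)$ such
  that $u\in U_{\ge1}$ has leading term $X$. By Lemma
  \ref{lem:dense}(2), $\langle\alpha,\omega\rangle<p$ for all roots
  $\alpha$. The set
  $R'=\{\alpha\in R\mid\langle\alpha,\omega\rangle\in\Z\}$ is a closed
  subsystem, so $T$ and the root groups for $R'$ generate a connected
  reductive subgroup $G'$ with root system $R'$. The pair $(\omega,X)$
  satisfies \eqref{eq:hyp} for $G'\subset\GL(V)$ and $\A=k$.

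  Theorem \ref{thm:main} now gives $\phi:\SL_2\to G'\subset G$ with
  $d\phi(e)=X$, and $\lambda=\phi\circ\hh=2\omega$ is associated to $X$
  by Lemma \ref{lem:minimal}(2). The elements $\phi(\xx(1))$ and $u$ of
  $U_{\ge1}$ both have leading term $X$, so they are $P$-conjugate by
  Lemma \ref{lem:dense}(1). A conjugate of $\phi$ therefore satisfies
  (1) and (2).

  For (3), it is enough to show that $z=\e(X)$ lies in the dense
  $P$-orbit on $U_{\ge1}$. Since $\e$ is equivariant and injective,
  $z\in C_G(z)=C_G(X)\subset P$. The image of $z$ in $L$ is the limit
  as $t\to0$ of $\lambda(t)z\lambda(t)^{-1}=\e(t^2X)$. This limit lies
  in the closed set $\e(kX)$ and is fixed by $\lambda$, so it is
  $\e(0)$. But $\e(0)$ is central and unipotent, hence trivial. Thus
  $z\in U$.

  If $\alpha\in R\setminus R'$, then $\alpha\notin\Z R'$. By (G1) there
  is an $s\in T$ which is killed by all of $R'$ but not by $\alpha$.
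  This $s$ centralizes $X$, hence $z$, and so $z$ has no
  $\alpha$-component. Therefore $z\in U_{\ge1}$. Finally
  $C_P(z)=C_P(X)$, so the $P$-orbits of $z$ and $X$ have the same
  dimension. By Lemma \ref{lem:dense}(1), that dimension is
  $\dim\glie_{\ge1}=\dim U_{\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
  We claim that $(\tau/2,X_k)$ is a minimal pair. Let $L$ be the
  centralizer of $\tau$. The $L$-orbit of $X_k$ is the projection to
  $\glie(\tau;2)$ of its $P$-orbit, so it is dense in that space. As
  $P$ is distinguished, $C_L(X_k)$ is finite. The connected centralizer
  of a Richardson element lies in $P$, by Richardson's theorem
  \cite[\S5.2]{Car}, and the projection $P\to L$ maps $C_P(X_k)$ into
  $C_L(X_k)$. Hence $C_G(X_k)^\circ\subset U$. It follows that the
  image of $\tau$ is a maximal torus of the stabilizer $N$ of the line
  $kX_k$.

  By Lemmas \ref{lem:exist} and \ref{lem:dense}(1), $X_k$ is conjugate
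  to the second member of a minimal pair, namely its own leading term.
  So $(\omega,X_k)$ is a minimal pair for some $\omega$. This $\omega$
  takes values in $N$, and after conjugating by $N$, which only
  rescales $X_k$, we may assume that it is a multiple of $\tau$.
  Comparing weights on $X_k$ gives $\omega=\tau/2$, as claimed.

  The values of $\tau/2$ on the roots are integers, and they are $<p$
  by Lemma \ref{lem:dense}(2) applied to $X_k$. So Theorem
  \ref{thm:main} gives (1). Here $U_{\ge1}=U$, and (2) follows from
  Lemmas \ref{lem:dense}(1) and \ref{lem:minimal}(2). For (3), take for
  $Y$ the image under $d\phi$ of the transpose of $e$. In
  characteristic $0$, the member $Y$ of an $\mathfrak{sl}_2$-triple is
  determined by the other two, and a homomorphism from $\SL_2$ is
  determined by its differential.
\end{proof}

\begin{rem}
  By Lemma \ref{lem:dense}(2), all weights of $\phi\circ\hh$ on $\glie$
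  are at most $2p-2$. So the homomorphisms constructed here are good in
  the sense of Seitz \cite{Sei}.
\end{rem}

\end{document}
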